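# F₄-Complete Problems in Distributive Contraction-Free Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the computational complexity of the affine logic of bunched implications ($\mathbf{BI_w}$), and of deducibility in its fragment $\mathbf{DFL_{ew}}$, the distributive extension of full Lambek calculus with exchange and weakening. These problems were known to be decidable by a well-quasi-order argument. We show that they are primitive recursive but lie outside Tower. More precisely, provability in $\mathbf{BI_w}$, deducibility in $\mathbf{BI_w}$ and deducibility in $\mathbf{DFL_{ew}}$ are all complete for $\mathbf F_4$, the level immediately above Tower in Schmitz's fast-growing hierarchy. Thus distributivity strictly increases the complexity of $\mathbf{FL_{ew}}$ deducibility, which Tanaka proved Tower-complete. We also obtain an explicit bound on the size of countermodels.

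## 1 Introduction

In a logic without contraction, an assumption is a resource that can be spent only once. The basic affine logic of this kind is $\mathbf{FL_{ew}}$. Its *provability problem* is PSpace-complete, cf. [8]. Its *deducibility problem*, in which finitely many non-logical axioms are allowed, was shown decidable by Blok and van Alten [1] and Tower-complete by Tanaka [19]. The upper bound in [19] goes through the lossy counter systems of Lazić and Schmitz [12], and it depends on the antecedent of a sequent being a multiset.

The resource logics used in program verification do not have this form. Their conjunction distributes over their disjunction, and their antecedents are *bunches*, in which additive and multiplicative combination are nested to any depth. The standard example is the logic $\mathbf{BI}$ of O'Hearn and Pym [14]. Galatos, Jipsen, Knudstorp and Ramanayake [5] recently proved that $\mathbf{BI}$ is undecidable. Its affine variant $\mathbf{BI_w}$ [13, 10] underlies intuitionistic separation logic [9] and the Iris framework [11]. Removing the intuitionistic implication from $\mathbf{BI_w}$ leaves the distributive contraction-free logic $\mathbf{DFL_{ew}}$, cf. [15].

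Deducibility is decidable in both $\mathbf{BI_w}$ and $\mathbf{DFL_{ew}}$, because Galatos and Jipsen [4] proved the finite embeddability property for their algebras. That proof uses a well-quasi-order on terms of unbounded depth. To our knowledge, no complexity bound has been obtained from it. The general bounds of [3] concern calculi without bunches.

### Main contribution

The results above leave two questions.

- *Does weakening bring the complexity of $\mathbf{BI}$ down into the primitive recursive range?*
- *Does the Tower bound for $\mathbf{FL_{ew}}$ survive the addition of distributivity?*

The first answer is positive and the second is negative. We prove that deducibility in $\mathbf{DFL_{ew}}$ and in $\mathbf{BI_w}$ is complete for $\mathbf F_4$ (Corollary 12). This class is defined by *iterating* the tower function, and it lies strictly between Tower and the primitive recursive problems [17]. We know of no earlier decision problem for a standard logic that is complete for it.

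### Proof overview

For membership, we show that every countermodel can be replaced by one of bounded size. There are two steps.

1. Given an element $p$ and a finite approximation of the algebra modulo $p$, we build a new algebra in which a bounded power of $p$ is idempotent.
2. We construct such an approximation, provided that $px$ has a bounded idempotent power for every further generator $x$.

The steps alternate along an induction over sets of subformulas, and each round costs one tower of exponentials. The induction follows the pattern of Rackoff's coverability bound [16], and the new algebra resembles an Artin gluing. No well-quasi-order is used.

For hardness, we store a number as a bunch with one alternative for each binary digit. The position of the digit is named by a smaller bunch of the same kind. This is a version of Stockmeyer's nested counters [18]. The new point is that a fixed number of axioms handles every nesting depth, so $h$ tokens suffice to count up to a tower of height $h$. We then stack such counters, each one certifying the budget of the next, in the spirit of [12].

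### Provability in affine BI

The two implications of $\mathbf{BI_w}$ together can express deducibility in $\mathbf{DFL_{ew}}$. Hence plain provability in $\mathbf{BI_w}$ is already $\mathbf F_4$-complete, even for formulas with only two occurrences of the intuitionistic implication.

### Organization of this paper

Section 2 introduces the logics and Section 3 the class $\mathbf F_4$. Section 4 proves the upper bound and Section 5 the lower bound. Section 6 compares the results with those for neighboring logics.

## 2 Distributive contraction-free logics

### 2.1 The logics and their algebras

Formulas of $\mathbf{DFL_{ew}}$ are built from variables with $\wedge,\vee,\otimes,\multimap,0,1$. We often write $AB$ for $A\otimes B$. The logic extends $\mathbf{FL_{ew}}$ by the scheme
$$A\wedge(B\vee C)\multimap (A\wedge B)\vee(A\wedge C).$$
The logic $\mathbf{BI_w}$ is $\mathbf{BI}$ with weakening for the multiplicative comma. It has one more connective, the intuitionistic implication $\to$.

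For either logic $\mathbf L$, let $\mathbf L[\Phi]$ be its extension by the formulas of $\Phi$ as non-logical axioms, with cut available.

**Problem** (Provability in $\mathbf L$). *Instance:* a formula $F$. *Question:* is $F$ provable in $\mathbf L$?

**Problem** (Deducibility in $\mathbf L$). *Instance:* a finite set $\Phi\cup\{F\}$ of formulas. *Question:* is $F$ provable in $\mathbf L[\Phi]$?

We work with the standard algebraic semantics [6, 4, 10]. A *$\mathbf{DFL_{ew}}$-algebra* is a distributive lattice with bottom $0$ and top $1$, together with a commutative monoid operation with unit $1$ and an operation $\multimap$ such that
$$ab\le c\iff a\le b\multimap c .$$
In particular $ab\le a\wedge b$. A *$\mathbf{BI_w}$-algebra* also has an operation $\to$ with $a\wedge b\le c\iff a\le b\to c$.

A *countermodel* for $(\Phi,F)$ is an algebra with a valuation that sends every member of $\Phi$ to $1$, but does not send $F$ to $1$. By algebraic completeness, $F$ is provable in $\mathbf L[\Phi]$ if and only if no $\mathbf L$-algebra gives a countermodel.

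By a *complete algebra* we mean a complete lattice with a commutative monoid operation, whose unit is the top, such that product and binary meet both distribute over arbitrary joins. Both residuals then exist, so a complete algebra is a $\mathbf{BI_w}$-algebra.

**Lemma 1.** *Every $\mathbf{DFL_{ew}}$-algebra and every $\mathbf{BI_w}$-algebra embeds into a complete algebra.*

*Proof.* Take the lattice ideals, with $UV$ the downward closure of $\{ab: a\in U,\ b\in V\}$. They form a complete algebra, and the map sending an element to its principal ideal preserves all operations. ∎

So deducibility in $\mathbf{DFL_{ew}}$ is the restriction of deducibility in $\mathbf{BI_w}$ to formulas without $\to$.

### 2.2 Translation from deducibility to provability

**Lemma 2.** *Let $\Phi\cup\{F\}$ be a finite set of $\mathbf{DFL_{ew}}$-formulas and $\varphi=\bigwedge\Phi$. Then $F$ is provable in $\mathbf{DFL_{ew}}[\Phi]$ if and only if $((\varphi\multimap F)\to F)\to F$ is provable in $\mathbf{BI_w}$.*

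*Proof.* Suppose that $F$ is provable in $\mathbf{DFL_{ew}}[\Phi]$. By the local deduction theorem for axiomatic extensions of $\mathbf{FL_{ew}}$ [7], there is an $m$ such that $\varphi^m\le F$ holds in every algebra. Put $H=(\varphi\multimap F)\to F$. Then $H\varphi^m\le F$.

If $H\varphi^{t+1}\le F$, then $H\varphi^t\le H\wedge(\varphi\multimap F)\le F$. Descending to $t=0$ gives $H\le F$, as required.

Conversely, take a countermodel for $(\Phi,F)$, which we may assume complete. There $\varphi=1$, so the displayed formula has the same value as $F$. ∎

## 3 An F₄-hard problem

Define
$$\mathrm{tow}(0)=\mathrm{pent}(0)=1,\qquad \mathrm{tow}(k+1)=2^{\mathrm{tow}(k)},\qquad \mathrm{pent}(k+1)=\mathrm{tow}(\mathrm{pent}(k)).$$
Let $\mathcal T$ be the set of finite iterates of $\mathrm{tow}$. The class $\mathbf F_4$ of [17] is
$$\mathbf F_4=\bigcup_{g\in\mathcal T}\mathrm{DTime}\big(\mathrm{pent}(g(n))\big).$$
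Hardness is taken with respect to reductions computable in time bounded by a member of $\mathcal T$. An $\mathbf F_4$-hard problem cannot itself be solved within such a bound. In particular, it is not in Tower.

A *two-counter machine* $M$ has an initial state $q_0$, a halting state $q_h$, and instructions $(q,\mathrm{inc}_i,q')$, $(q,\mathrm{dec}_i,q')$ and $(q,\mathrm{zero}_i,q')$ for $i\in\{1,2\}$. A run is *$N$-bounded* if neither counter exceeds $N$.

**Theorem 3** (cf. [17, Section 2.3]). *The following problem is $\mathbf F_4$-hard: given $M$ and $n$ in unary, does some $\mathrm{pent}(n)$-bounded run lead from $(q_0,0,0)$ to the state $q_h$?*

This holds because two counters simulate a Turing machine with elementary overhead.

## 4 Membership in F₄

For an element $p$ of an algebra and $k\in\mathbb N$, write
$$a\preceq_k c\quad\text{if}\quad a\le c\ \text{ and }\ p^kc\le a .$$
The element $p$ will be clear from the context. If $a\preceq_k c$ and $a'\preceq_k c'$, then
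$$a\wedge a'\preceq_k c\wedge c',\qquad a\vee a'\preceq_k c\vee c',\qquad aa'\preceq_{2k}cc'. \tag{1}$$
Note also that if $p^k$ is idempotent, then all higher powers of $p$ equal $p^k$. All sublattices below contain $0$ and $1$.

### 4.1 Making a power idempotent

**Lemma 4.** *Let $A$ be a complete algebra, $J$ a sublattice with $m\ge2$ elements, $p\in J$ and $K_0\ge1$. Suppose that for all $a,b\in J$ there is $c\in J$ with $ab\preceq_{K_0}c$. Then there are a complete algebra $D$ and an injection $f:J\to D$ such that:*

1. *$f$ preserves $0$ and $1$, and $f(a*b)=f(a)*f(b)$ for $*\in\{\wedge,\vee,\otimes,\multimap,\to\}$ whenever $a$, $b$ and $a*b$ lie in $J$;*
2. *$f(p)^k$ is idempotent for every $k\ge K_0m^{m^2+1}$.*

*Proof.* **A finite quotient.** The relations $R_k=\{(a,b)\in J^2:p^ka\le b\}$ increase with $k$. Comparing them at $k=K_0m^i$ for $i\le m^2+1$, we find $K$ with
$$K_0\le K\le K_0m^{m^2}\quad\text{and}\quad R_K=R_{mK}.$$
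Write $a\lesssim b$ for $(a,b)\in R_K$. To prove $a\lesssim b$, it is enough to show $p^{mK}a\le b$. Hence $\lesssim$ is a preorder, and it is compatible with $\wedge$ and $\vee$.

Let $a\odot b$ be the least element of $J$ above $ab$. Then $ab\preceq_{K_0}a\odot b$. The operation $\odot$ is commutative, has unit $1$, and distributes over finite joins. It is compatible with $\lesssim$, because $a\lesssim b$ gives
$$p^{2K}(a\odot c)\le p^Kac\le bc\le b\odot c .$$
Moreover $p^{2K}((a\odot b)\odot c)\le abc\le a\odot(b\odot c)$, and symmetrically.

Thus the quotient $C$ of $J$ by the equivalence induced by $\lesssim$ is a finite complete algebra, with product $[a][b]=[a\odot b]$. Each class $c$ is closed under joins, so it has a greatest element $\hat c\in J$. For $a\in J$ we have $[a]\le c$ if and only if $a\le\hat c$. In particular, $\hat c\,\hat c'\le\widehat{cc'}$.

**A map back to $A$.** Let $r(c)\in\{1,\dots,m\}$ be the number of elements of $C$ that are $\le c$. Define the monotone map
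$$\iota(c)=\bigvee_{d\le c}p^{Kr(d)}\,\hat d\ \in A .$$
It has three properties.

(i) *For $a\in J$, we have $\iota(c)\le a$ if and only if $c\le[a]$.* If $d\le c\le[a]$, then $p^K\hat d\le a$. Conversely, $\iota(c)\le a$ gives $p^{mK}\hat c\le a$.

(ii) *$\iota$ preserves finite joins.* By (i), $\iota([0])=0$. Let $d\le c_1\vee c_2$. If $d\le c_1$ or $d\le c_2$, the term for $d$ is below $\iota(c_1)\vee\iota(c_2)$. Otherwise $d=d_1\vee d_2$ with $d_i=d\wedge c_i<d$. Then $p^K\hat d\le\hat d_1\vee\hat d_2$ and $r(d_i)\le r(d)-1$. Therefore
$$p^{Kr(d)}\hat d\le p^{K(r(d)-1)}(\hat d_1\vee\hat d_2)\le\iota(c_1)\vee\iota(c_2).$$

(iii) *$\iota(c)\,\hat c'\le\iota(cc')$.* For $d\le c$ we have $\hat d\,\hat c'\le\widehat{dc'}$, $dc'\le cc'$ and $r(dc')\le r(d)$.

**The new algebra.** Put
$$D=\{(a,c)\in A\times C:\iota(c)\le a\le\hat c\},\qquad (a,c)(a',c')=\big(aa'\vee\iota(cc'),\,cc'\big).$$
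The set $D$ is closed under this product and under finite meets. By (ii) and the finiteness of $C$, it is closed under arbitrary joins, and the product distributes over them. The top $(1,[1])$ is a unit. By (iii), both bracketings of a triple product equal $\big(aa'a''\vee\iota(cc'c''),\,cc'c''\big)$. So $D$ is a complete algebra.

Define $f(a)=(a,[a])$. This is a lattice embedding. By (i), it preserves the products that lie in $J$. Also by (i), for $(a,c)\in D$ and $b\in J$,
$$(a,c)\le f(b)\iff a\le b. \tag{2}$$
Preservation of $\to$ follows at once from (2).

Suppose that $b$, $b'$ and $b\multimap b'$ lie in $J$. If $(a,c)f(b)\le f(b')$, then $ab\le b'$, so $(a,c)\le f(b\multimap b')$ by (2). Conversely, $(b\multimap b')\odot b\le b'$, so (i) and (2) give $f(b\multimap b')f(b)\le f(b')$. This proves the first statement.

Finally, $[p]=[1]$, and hence $f(p)^k=(p^k\vee\iota([1]),[1])$ for $k\ge1$. For $k\ge mK$ we have $p^k\le\iota([1])$, so all these powers coincide. ∎

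### 4.2 Finite approximations

Fix a finite set $S$ of $n$ formulas and a valuation in a complete algebra $A$. We call the values of these formulas *generators*, and denote them by the formulas themselves. Let $W$ be the closure of the generators and $0,1$ under $\wedge$, $\vee$ and product. For $I\subseteq S$, put $p_I=\prod_{x\in I}x$.

**Lemma 5.** *Let $I\subseteq S$, $p=p_I$ and $N\ge\max(n,4)$. Suppose that for every $x\in S\setminus I$ the element $e_x=(px)^N$ is idempotent and $|e_xW|\le N$. Put $K_0=\mathrm{tow}(6N^3)$. Then $A$ has a sublattice $J$ with $|J|\le K_0$ such that:*

1. *$J$ contains all products of at most $2nN$ generators;*
2. *for all $a,b\in J$ there is $c\in J$ with $ab\preceq_{K_0}c$;*
3. *for every $a\in W$ there are $c\in J$ and $k$ with $a\preceq_k c$.*

*Proof.* In this proof, $x$ and $y$ range over $S\setminus I$. An *anchor* is an element $x^N(e_x\multimap c)$ with $c\in e_xW$. Since $e_xc=c$, it satisfies
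$$p^N x^N(e_x\multimap c)=c. \tag{3}$$

Let $E_0$ consist of the finite meets of generators and anchors, including the empty meet $1$. Let $E_{t+1}$ consist of the finite meets of products $aa'$ with $a,a'\in E_t$. These sets increase with $t$. Let $E$ be their union.

We first check that $e_ya\in e_yW$ for all $a\in E$. For anchors, this follows from (3) and $e_yp^N=e_y$. It passes to products and meets because every idempotent $e$ satisfies $e(ab)=(ea)(eb)$ and $e(a\wedge b)=e(ea\wedge eb)$.

**A rank.** For $a\in E$, let $h_x(a)\le N$ be the number of elements of $e_xW$ that are $\ge e_xa$. If $a\le b$, then $h_x(a)\ge h_x(b)$, with equality only when $e_xa=e_xb$. Define
$$\psi_x(a)=\max\{Nh_x(b)+j: b\in E,\ 0\le j\le N,\ a\le x^jb\},\qquad \psi(a)=\sum_x\psi_x(a).$$
Each $\psi_x$ is antitone, and $\psi(a)\le T$ for $T=n(N^2+N)\le2N^3$.

Call $a\in E$ *saturated* if $a\le x^N(e_x\multimap a)$ for some $x$. As $e_x\multimap a=e_x\multimap e_xa$, the right-hand side is an anchor $c$, and $a\preceq_Nc$ by (3).

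*Claim (a). If $a,a'\in E$ and $a'\le x$, then $aa'$ is saturated or $\psi(aa')>\psi(a)$.*

Choose $(b,j)$ attaining $\psi_x(a)$, with $j$ least. If $j<N$, then $aa'\le x^{j+1}b$, so $\psi_x(aa')>\psi_x(a)$. If $j=N$, then $h_x(a)=h_x(b)$, since otherwise $(a,0)$ would also attain the maximum. Thus $e_xba'=e_xaa'\le aa'$, and $aa'\le x^Nba'\le x^N(e_x\multimap aa')$.

*Claim (b). Every $a\in E_t$ satisfies $a\le x$ for some $x$, or else $a\preceq_{2^t}1$.*

This holds for generators and anchors, and follows in general by induction using (1).

*Claim (c). For every $a\in E_t$ there is $c\in E_{\psi(a)}$ with $a\preceq_{N2^t}c$.*

We use induction on $t$. For $t=0$, take $c=a$. In the step, (1) and the antitonicity of $\psi$ allow us to consider a single product $aa'$ with $a,a'\in E_t$. Let $c,c'$ be given for $a,a'$ by the induction hypothesis.

- If $aa'$ is saturated, take an anchor.
- If $a'\preceq_{2^t}1$, take $c$. If $a\preceq_{2^t}1$, take $c'$.
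- Otherwise, Claims (a) and (b) show that $\psi(aa')$ exceeds both $\psi(a)$ and $\psi(a')$. Take $cc'$.

**The sublattice.** Let $J$ be the set of finite joins of elements of $E_T$. It is a sublattice by distributivity. Statement 1 holds because $2^T\ge2nN$. A product of two elements of $J$ is a finite join of elements of $E_{T+1}$, and an element of $W$ is a finite join of elements of $E$. So Statements 2 and 3 follow from Claim (c), (1) and $N2^{T+1}\le K_0$.

Finally, $|E_0|\le2^{n+nN}\le\mathrm{tow}(2N^2)$ and $|E_{t+1}|\le2^{|E_t|^2}$. Hence $|J|\le\mathrm{tow}(2N^2+2T+1)\le K_0$. ∎

### 4.3 Small countermodels

**Theorem 6.** *Let $\Phi\cup\{F\}$ have $n$ subformulas. If $F$ is not provable in $\mathbf{BI_w}[\Phi]$, then there is a countermodel with at most $\mathrm{pent}(2^{n+3})$ elements.*

*Proof.* Let $S$ be the set of subformulas. List its subsets as $I_1,\dots,I_{2^n}$ in order of non-increasing size. Put
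$$B_0=n+4,\qquad B_i=\mathrm{tow}(7B_{i-1}^3).$$
Call a countermodel *$i$-tame* if it is complete and $p_{I_j}^{B_j}$ is idempotent for all $1\le j\le i$.

We claim that in an $i$-tame countermodel,
$$|p_{I_j}^{B_j}W|\le B_j\qquad(1\le j\le i). \tag{4}$$
We use induction on $j$. Every proper superset of $I_j$ occurs earlier in the list, so Lemma 5 applies with $I=I_j$ and $N=B_{j-1}$. For $a\in W$ it gives $c\in J$ with $a\preceq_kc$. The idempotent $e=p_{I_j}^{B_j}$ absorbs every power of $p_{I_j}$, so $ea=ec$. Hence $|eW|\le|J|\le B_j$.

A $0$-tame countermodel exists by Lemma 1. Suppose we have an $(i-1)$-tame one. By (4), Lemma 5 applies with $I=I_i$ and $N=B_{i-1}$. Apply Lemma 4 to the resulting sublattice $J$ and $p=p_{I_i}$, and compose the valuation with $f$.

Since $J$ contains the values of all subformulas and $f$ is injective, this gives a countermodel in $D$. Since $J$ contains all products of at most $2nN$ generators, $f$ preserves the equations $p_{I_j}^{B_j}=p_{I_j}^{2B_j}$ for $j<i$. The corresponding equation for $j=i$ holds because
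$$K_0^{K_0^2+2}\le\mathrm{tow}(6N^3+2)\le B_i .$$
So the new countermodel is $i$-tame.

Take a $2^n$-tame countermodel. As $I_{2^n}=\emptyset$, (4) gives $|W|\le B_{2^n}$. Being finite, $W$ is itself a complete algebra. A residual of the larger algebra that lies in $W$ is also the residual in $W$. Hence $W$ gives a countermodel.

Since $B_i\le\mathrm{tow}(\mathrm{tow}(B_{i-1}))$, its size is at most $\mathrm{pent}(2^{n+1}+n+4)\le\mathrm{pent}(2^{n+3})$. ∎

Searching through all algebras and valuations up to this size takes time elementary in the size bound. Together with Lemma 1, this gives:

**Corollary 7.** *The deducibility problems for $\mathbf{BI_w}$ and $\mathbf{DFL_{ew}}$ are in $\mathbf F_4$.*

## 5 F₄-hardness

Fix an instance $(M,n)$ of the problem in Theorem 3. We construct a set $\Phi$ of axioms and a formula $G_0$, in the language of $\mathbf{DFL_{ew}}$. An axiom $A\multimap B$ is written $A\le B$.

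Put $N_k=\mathrm{pent}(k)$ and $T_j=\mathrm{tow}(j)$. A number $v<T_{j+1}$ has binary digits $v_t$ for $t<T_j$, least significant first. Let $\kappa_t(v)=1$ if $v_s=1$ for all $s<t$, and $\kappa_t(v)=0$ otherwise. Digit $t$ of $v+1$ is then $v_t+\kappa_t(v)\bmod2$.

### 5.1 The axioms

There are *stages* $k=1,\dots,n$. Stage $k$ has height $h=N_{k-1}$ and will implement a loop of length $T_h=N_k$. We omit the index $k$ when the stage is fixed. The variables are divided into *tokens* and *goals*.

**Tokens.** Each stage has three *registers* $\rho\in\{0,1,2\}$. Each register has its own tokens $\mathsf i,\mathsf r,\mathsf u,\mathsf a,\mathsf a'$ and $\mathsf b_\beta$, where the label $\beta\in\{0,1\}^4$ has fields *first*, *last*, *digit* and *carry*. Put $\mathit{next}=\mathit{digit}+\mathit{carry}\bmod 2$. For a condition $\chi$ on labels, $\mathsf b_\chi$ is the disjunction of the $\mathsf b_\beta$ that satisfy $\chi$. We omit $\chi$ when it is trivial.

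Every register has the following axioms, with (T3) included for each $\beta$ such that $\mathit{last}(\beta)=0$.

$$\mathsf i\,\mathsf r\le\mathsf a\ \mathsf b_{\mathit{first}=1,\ \mathit{carry}=1}\ \mathsf i\tag{T1}$$
$$\mathsf a\,\mathsf i\le\mathsf a'\,\mathsf i\tag{T2}$$
$$\mathsf a'\,\mathsf b_\beta\le\mathsf a\ \mathsf b_{\mathit{first}=0,\ \mathit{carry}=\mathit{digit}(\beta)\cdot\mathit{carry}(\beta)}\tag{T3}$$

Informally, $\mathsf i\,\mathsf r^{j+1}$ holds a number below $T_{j+1}$. It has one alternative $\mathsf a\,\mathsf b_\beta\,\mathsf i\,\mathsf r^j$ for each digit position. The label $\beta$ shows the digit, and the factor $\mathsf i\,\mathsf r^j$ holds the position. Axiom (T1) produces the first alternative, and (T2) and (T3) produce the following ones. An opponent chooses the labels.

**Abbreviations.** We use formulas $\mathrm{Loop}_k[P,P',K]$, to be read as "$N_k$ times, hand in $P$ and receive $P'$; then prove $K$". For $k=0$ this is $P\otimes(P'\multimap K)$. For $k\ge1$ it is a fresh goal variable, axiomatized below. Put $\mathrm{Count}_k[P]=\mathrm{Loop}_k[P,1,1]$.

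Stage $k$ also has goals $X$ and $E_{\rho\sigma}$ for $\rho\ne\sigma$. Define
$$\begin{aligned}
\mathrm{Full}_\rho&=\mathrm{Count}_{k-1}[\mathsf r_\rho\vee\mathsf u_\rho], &
\langle P/P'\rangle_\rho\,G&=P\otimes\big(P'\multimap(\mathrm{Full}_\rho\wedge G)\big),\\
\mathrm{Open}^\chi_\rho\,G&=\langle\mathsf a\,\mathsf b_\chi/\mathsf u\rangle_\rho\,G, &
\mathrm{New}_\rho\,G&=\langle\mathsf i/\mathsf i\rangle_\rho\,(G\vee X).
\end{aligned}$$
The tokens inside $\langle\ \rangle_\rho$ are those of register $\rho$.

**Tests.** The goal $E_{\rho\sigma}$ says that two registers hold the same number. The goal $X$ says that the opponent has made a register malformed. For every enumeration $\rho,\sigma,\tau$ of the registers we take the following axioms, where $\varepsilon$ ranges over $\{0,1\}$.

$$\mathrm{Count}_{k-1}[\mathsf u_\rho]\wedge\mathrm{Count}_{k-1}[\mathsf u_\sigma]\le E_{\rho\sigma}\tag{E1}$$
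$$\mathrm{Open}_\tau E_{\rho\sigma}\le E_{\rho\sigma}\tag{E2}$$
$$\mathrm{New}_\tau\bigvee_\varepsilon\big(\mathrm{Open}_\rho^{\mathit{digit}=\varepsilon}E_{\rho\tau}\wedge\mathrm{Open}_\sigma^{\mathit{digit}=\varepsilon}E_{\sigma\tau}\big)\le E_{\rho\sigma}\tag{E3}$$
$$\mathrm{Open}_\rho X\le X\tag{X1}$$
$$\big(\mathrm{Open}_\rho^{\mathit{first}=1}\mathrm{Open}_\rho^{\mathit{digit}=1}1\big)\vee\big(\mathrm{Open}_\rho^{\mathit{last}=1}\mathrm{Open}_\rho^{\mathit{digit}=0}1\big)\le X\tag{X2}$$
$$\mathrm{New}_\sigma\mathrm{Open}_\sigma\langle\mathsf b_{\mathit{last}=0}/\mathsf u\rangle_\rho\bigvee_\varepsilon\Big(\langle\mathsf a/1\rangle_\rho\mathrm{Open}_\rho^{\mathit{next}=\varepsilon}E_{\rho\sigma}\wedge\langle\mathsf a'/1\rangle_\rho\mathrm{Open}_\rho^{\mathit{digit}\ne\varepsilon}E_{\rho\sigma}\Big)\le X\tag{X3}$$

**Loops.** For $\sigma=\rho+1\bmod3$, put
$$\mathrm{Max}_\rho=\mathrm{Open}_\sigma\mathrm{New}_\sigma\mathrm{Open}_\rho^{\mathit{digit}=1}E_{\rho\sigma},\qquad \mathrm{Err}_\rho=\bigvee_\varepsilon\mathrm{Open}_\rho^{\mathit{next}=\varepsilon}\mathrm{Open}_\sigma^{\mathit{digit}\neq\varepsilon}E_{\rho\sigma}.$$
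Each loop of stage $k\ge1$ has its own goals $L_0,L_1,L_2$ and the axioms
$$\mathrm{New}_0\big((\mathrm{Open}_0^{\mathit{digit}=1}1)\vee L_0\big)\le\mathrm{Loop}_k[P,P',K],\tag{L1}$$
$$P\otimes(P'\multimap H_\rho)\le L_\rho,\tag{L2}$$
where
$$H_\rho=(\mathrm{Max}_\rho\wedge K)\vee\big((\mathrm{Open}_\rho^{\mathit{digit}=0}1)\wedge\mathrm{New}_\sigma(\mathrm{Err}_\rho\vee L_\sigma)\big).$$

**The machine.** The states of $M$ are goals, and $\mathsf c_1,\mathsf c_2,\mathsf d_1,\mathsf d_2$ are further tokens. We take the axiom $1\le q_h$ and one axiom for each instruction:

- $\mathsf d_i\otimes(\mathsf c_i\multimap q')\le q$ for $(q,\mathrm{inc}_i,q')$;
- $\mathsf c_i\otimes(\mathsf d_i\multimap q')\le q$ for $(q,\mathrm{dec}_i,q')$;
- $\mathrm{Count}_n[\mathsf d_i]\wedge q'\le q$ for $(q,\mathrm{zero}_i,q')$.

Let $\mathsf I_k$ and $\mathsf R_k$ be the products of the three tokens $\mathsf i$, respectively $\mathsf r$, of stage $k$. Put
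$$G_n=\mathrm{Loop}_n[1,\mathsf d_1\mathsf d_2,q_0],\qquad G_k=\mathrm{Loop}_k[1,\mathsf R_{k+1},\mathsf I_{k+1}\multimap G_{k+1}]\quad(0\le k<n).$$
Only the loops mentioned above are included, at most seven for each stage. So $\Phi$ and $G_0$ can be computed in polynomial time.

### 5.2 From runs to deductions

By Lemma 1 and Theorem 6, deducibility can be checked in finite algebras. Fix a finite algebra and a valuation satisfying $\Phi$, and identify formulas with their values. Put $Q_k=\prod_{l=1}^k\mathsf I_l\mathsf R_l^{N_{l-1}}$.

**Lemma 8.** *Let $\mathrm{Loop}_k[P,P',K]$ be one of our loops. Suppose that $y_t\le P(P'\multimap y_{t+1})$ for all $t<N_k$, and that $y_{N_k}Q_k\le K$. Then $y_0Q_k\le\mathrm{Loop}_k[P,P',K]$. In particular, $P^{N_k}Q_k\le\mathrm{Count}_k[P]$ for each counting loop.*

*Proof.* We use induction on $k$. The case $k=0$ is immediate, so let $k\ge1$ and $h=N_{k-1}$.

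**Positions.** A *content of level $j\le h$* for register $\rho$ is an element $x\le\mathsf i_\rho\mathsf r_\rho^j$. The content $\mathsf i_\rho\mathsf r_\rho^j$ itself is called *blank*. A *position* assigns a level $j_\rho$ and a content $x_\rho$ of that level to each register. We identify it with
$$\pi=Q_{k-1}\prod_\rho x_\rho\,\mathsf u_\rho^{\,h-j_\rho}.$$
The position $\pi[\rho\mapsto x]$ has $x$, with its level, in register $\rho$. By the induction hypothesis, every position is below $\mathrm{Full}_\rho$. Since $P'y\le H$ implies $Py\le P(P'\multimap H)$, we obtain:

> **(O)** Suppose that the content of $\rho$ has level $j+1$ and is below $\mathsf a\,\mathsf b_\chi\,x$, where $x$ is a content of level $j$. If $\pi[\rho\mapsto x]\le G$, then $\pi\le\mathrm{Open}_\rho^\chi G$.

By (T1), this applies to any content of positive level, with $\chi$ trivial and $x$ blank. We call that use of (O) *lowering* $\rho$.

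For $v<T_j$, define contents $g_\rho(j,v)$ of level $j$ by $g(0,0)=\mathsf i$ and
$$g(m+1,v)=\mathsf i\,\mathsf r^{m+1}\wedge\bigwedge_{t<T_m}\mathsf a\ \mathsf b_{\mathit{digit}=v_t,\ \mathit{carry}=\kappa_t(v)}\ g(m,t).$$
Call a content $x$ of level $j$ for $\rho$ *bad* if $\pi\le X$ for every position $\pi$ that has $x$ in $\rho$ and levels at least $j$ elsewhere. The join $\mathrm{bad}_\rho(j)$ of all such contents is bad.

We prove two statements for all registers, by simultaneous induction on $j\le h$.

> **(A$_j$)** $\mathsf i\,\mathsf r^j\le\mathrm{bad}(j)\vee\bigvee_{v<T_j}g(j,v)$.
>
> **(B$_j$)** If $\rho$ and $\sigma$ hold $g_\rho(j,v)$ and $g_\sigma(j,v)$, and the third register $\tau$ has level at least $j$, then $\pi\le E_{\rho\sigma}$.

Since products distribute over joins, (A$_j$) implies:

> **(N$_j$)** Suppose that $\rho$ is blank of level $j$ and the other registers have level at least $j$. If $y\,\pi[\rho\mapsto g(j,v)]\le G$ for all $v<T_j$, then $y\pi\le\mathrm{New}_\rho G$.

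Statement (A$_0$) is trivial. Statement (B$_0$) follows from (E1) and the induction hypothesis on $k$. Now assume both statements at level $m<h$ and below.

**Proof of (B$_{m+1}$).** Using (E2), lower $\tau$ to level $m$. Then use (E3) and (N$_m$). We may thus assume that $\tau$ holds $g(m,t)$ for some $t<T_m$, and must establish the disjunction in (E3). Choose $\varepsilon=v_t$. Each conjunct follows from (O), applied to the alternative $t$ of $g(m+1,v)$, and from (B$_m$).

**Proof of (A$_{m+1}$).** Let $w\le\mathsf i\,\mathsf r^{m+1}$ be a join-irreducible content for $\rho$ that is not bad. It suffices to find $v$ with $w\le g(m+1,v)$. By distributivity, $w$ is join-prime.

Note first that $w\not\le\mathsf a\,\mathsf b\ \mathrm{bad}(m)$, since otherwise (O) and (X1) would make $w$ bad. We construct labels $\beta_t$ for $t<T_m$ such that
$$w\le\mathsf a\,\mathsf b_{\beta_t}\,g(m,t),\qquad \mathit{carry}(\beta_t)=\prod_{s<t}\mathit{digit}(\beta_s). \tag{5}$$
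The number $v$ with digits $\mathit{digit}(\beta_t)$ is then as required.

By (T1) and (A$_m$), we have $w\le\mathsf a\,\mathsf b_{\beta_0}\,g(m,t')$ for some $t'$ and some $\beta_0$ with $\mathit{first}=\mathit{carry}=1$. If $t'\neq0$, then $t'$ has a digit $1$. Two uses of (O), followed by (X2), would then make $w$ bad. So $t'=0$.

Suppose that (5) holds for $t$, and that $t+1<T_m$. Then $m\ge1$ and $t$ has a digit $0$. By (X2) again, $\mathit{last}(\beta_t)=0$. By (T2) and (A$_m$),
$$\mathsf a\,g(m,t)\le\bigvee_z\mathsf a'z,$$
where $z$ ranges over $\mathrm{bad}(m)$ and the contents $g(m,t')$. Distributivity therefore gives a $z$ such that
$$w\le\mathsf b_{\beta_t}\,y,\qquad\text{where } y=\mathsf a\,g(m,t)\wedge\mathsf a'z .$$
By (T3), $w\le\mathsf a\,\mathsf b_{\beta_{t+1}}z$ for a label $\beta_{t+1}$ with the required carry. So $z$ is not $\mathrm{bad}(m)$, and we can write $z=g(m,t')$. It remains to show that $t'=t+1$.

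Suppose not. Choose a digit position $s$ at which $t+1$ has digit $\varepsilon$ and $t'$ does not. Consider any position with $w$ in $\rho$ and levels at least $m+1$ elsewhere. Using (X1), lower another register $\sigma$ to level $m$. We verify the left side of (X3).

By (N$_m$) and (O), we may assume that $\sigma$ holds $g(m-1,s)$. Exchanging $\mathsf b_{\beta_t}$ for $\mathsf u$ leaves the factor $y\,\mathsf u^{h-m}$ in $\rho$. Here $\mathrm{Full}_\rho$ holds because $y\le\mathsf r^m$. The two conjuncts for $\varepsilon$ are now verified as follows.

- Use $y\le\mathsf a\,g(m,t)$ and hand in $\mathsf a$. The alternative $s$ of $g(m,t)$ has $\mathit{next}=\varepsilon$, so (O) and (B$_{m-1}$) apply.
- Use $y\le\mathsf a'g(m,t')$ and hand in $\mathsf a'$. The alternative $s$ of $g(m,t')$ has $\mathit{digit}\neq\varepsilon$, so (O) and (B$_{m-1}$) apply.

Thus $w$ is bad, a contradiction. This proves (A$_{m+1}$).

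**The loop.** Let $\pi_{\rho,t}$ have $g(h,t)$ in $\rho$ and blank contents of level $h$ elsewhere. We show $y_t\pi_{\rho,t}\le L_\rho$ for all $\rho$, by downward induction on $t<T_h=N_k$. By (L2), it is enough to show $y_{t+1}\pi_{\rho,t}\le H_\rho$. Let $\sigma=\rho+1\bmod 3$.

Suppose that $t=T_h-1$. All digits of $t$ are $1$. Lowering $\sigma$ and using (N$_{h-1}$), (O) and (B$_{h-1}$) gives $\mathrm{Max}_\rho$. We also have $K$, because $\pi_{\rho,t}\le Q_k$.

Suppose that $t<T_h-1$. Then $t$ has a digit $0$, which gives $\mathrm{Open}_\rho^{\mathit{digit}=0}1$. By (N$_h$), we may assume that $\sigma$ holds some $g(h,t')$. If $t'=t+1$, then $L_\sigma$ holds by the induction hypothesis on $t$. Otherwise, open both registers at a digit position where $t'$ and $t+1$ differ. Then (B$_{h-1}$) gives $\mathrm{Err}_\rho$.

Finally, $Q_k$ is the position that is blank of level $h$ everywhere. Apply (L1) and (N$_h$). The value $0$ gives $L_0$, and any other value has a digit $1$. Hence $y_0Q_k\le\mathrm{Loop}_k[P,P',K]$. For counting loops, take $y_t=P^{N_k-t}$. ∎

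**Lemma 9.** *If an $N_n$-bounded run leads from $(q_0,0,0)$ to $q_h$, then $G_0$ is provable in $\mathbf{DFL_{ew}}[\Phi]$.*

*Proof.* By backward induction along the run, each of its configurations $(q,m_1,m_2)$ satisfies
$$Q_n\prod_{i=1,2}\mathsf c_i^{m_i}\mathsf d_i^{N_n-m_i}\le q .$$
Zero tests are handled by the last statement of Lemma 8. Applying Lemma 8 with $y_t=(\mathsf d_1\mathsf d_2)^t$ gives $Q_n\le G_n$.

Since $Q_{k+1}=Q_k\mathsf R_{k+1}^{N_k}\mathsf I_{k+1}$, the same lemma with $y_t=\mathsf R_{k+1}^t$ turns $Q_{k+1}\le G_{k+1}$ into $Q_k\le G_k$. Hence $1=Q_0\le G_0$. ∎

### 5.3 From deductions to runs

Assume that no $N_n$-bounded run leads from $(q_0,0,0)$ to $q_h$. We construct a countermodel for $(\Phi,G_0)$.

**Worlds.** A *world* is a finite multiset of tokens, some of which carry hidden data. The tokens $\mathsf i$ and $\mathsf a$ occur in the forms $\mathsf i[j,v]$ and $\mathsf a[m,t]$, with natural numbers as data. The tokens $\mathsf b_\beta$ occur in the form $\mathsf b[m,v,t]$ with $t<T_m$. The label of $\mathsf b[m,v,t]$ has $\mathit{digit}=v_t$ and $\mathit{carry}=\kappa_t(v)$. It has $\mathit{first}=1$ exactly when $t=0$, and $\mathit{last}=1$ exactly when $t=T_m-1$.

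Write $w\twoheadrightarrow w'$ if $w'$ is obtained from $w$ by deleting tokens and applying the following steps, each within one register:
$$\begin{aligned}
\mathsf i[j,v]+\mathsf r&\longrightarrow\mathsf a[m,1]+\mathsf b[m,v,0]+\mathsf i[m,0] &&\text{with } m=\max(j-1,0),\\
\mathsf a[m,t]+\mathsf i[j,v]&\longrightarrow\mathsf a'+\mathsf i[m,t],\\
\mathsf a'+\mathsf b[m,v,t]&\longrightarrow\mathsf a[m,t+2]+\mathsf b[m,v,t+1] &&\text{if } t+1<T_m .
\end{aligned}$$
A step of the first kind is an *opening*. It consumes one $\mathsf r$. No step creates a token $\mathsf r$, $\mathsf u$, $\mathsf c_i$ or $\mathsf d_i$.

Consider the sets $U$ of worlds such that $w\twoheadrightarrow w'\in U$ implies $w\in U$. They form a complete algebra under union, intersection and
$$UV=\{w: w\twoheadrightarrow u+v\text{ for some }u\in U,\ v\in V\}.$$
A world $w$ lies in $U\multimap V$ if and only if $w+u\in V$ for all $u\in U$.

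A token variable is true at $w$ if $w$ reduces to a token of that name. The three steps make (T1)–(T3) true.

For each goal we specify a set of *losing* worlds. The goal is false exactly at the worlds reachable from these by $\twoheadrightarrow$. To verify an axiom $A\le G$ with $G$ a goal, it then suffices to show that $A$ is false at each losing world of $G$.

**Losing worlds.** A register of height $h$ is in *state* $(j,v)$, where $j\le h$ and $v<T_j$, if its tokens are exactly
$$\mathsf i[j,v]+j\cdot\mathsf r+(h-j)\cdot\mathsf u .$$
It is *idle* if moreover $j=h$.

A *$k$-configuration* is a world in which all registers of stages below $k$ are idle, and each register of stage $k$ is in some state. The remaining tokens are arbitrary and form its *environment*. The configuration is *idle* if the registers of stage $k$ are idle too. Every world is an idle $0$-configuration.

With each loop $\mathrm{Loop}_k[P,P',K]$ we associate sets $Z_0,\dots,Z_{N_k}$ of environments. For $\mathrm{Count}_k[P]$, the set $Z_t$ consists of the environments with fewer than $N_k-t$ tokens named in $P$. For $G_k$, it contains only the environment made of $t$ copies of the tokens in $P'$.

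The losing worlds are as follows.

| Goal | Losing worlds |
|---|---|
| $X$ of stage $k$ | all $k$-configurations |
| $E_{\rho\sigma}$ of stage $k$ | $k$-configurations in which $\rho$ and $\sigma$ have different states |
| $\mathrm{Loop}_k[P,P',K]$, $k\ge1$ | idle $k$-configurations with environment in $Z_0$ |
| its goal $L_\rho$ | idle $k$-configurations in which, for some $t$, $\rho$ has state $(h,t)$ and the environment is in $Z_t$ |
| a state $q$ of $M$ | idle $n$-configurations with environment $\sum_i\big(m_i\mathsf c_i+(N_n-m_i)\mathsf d_i\big)$, where no $N_n$-bounded run leads from $(q,m_1,m_2)$ to $q_h$ |

Every loop has the following two properties.

**(Z1)** *If an idle $k$-configuration with environment in $Z_t$, $t<N_k$, satisfies $P\otimes(P'\multimap H)$, then $H$ holds after replacing the environment by some member of $Z_{t+1}$.*

For a counting loop, the token handed in comes from the environment, and no step creates such a token. Reductions outside the environment can be undone, because truth passes backwards along $\twoheadrightarrow$. For $G_k$ we have $P=1$, and we simply add the tokens of $P'$.

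**(Z2)** *$K$ is false at every idle $k$-configuration with environment in $Z_{N_k}$.*

For a counting loop, $Z_{N_k}$ is empty. For $G_k$ with $k<n$, adding the three tokens $\mathsf i[N_k,0]$ of stage $k+1$ gives a losing world of $G_{k+1}$. For $G_n$, the configuration is losing for $q_0$ by our assumption on $M$.

So every loop is false at the idle $k$-configurations with environment in $Z_0$. This holds by definition for $k\ge1$, and by (Z1) and (Z2) for $k=0$. In particular, $G_0$ is false at the empty world. Also, $\mathrm{Count}_k[P]$ is false at any idle $k$-configuration with fewer than $N_k$ tokens named in $P$.

**Lemma 10.** *Let $e$ be a $k$-configuration in which $\rho$ has state $(j,v)$. Write $e[j',v']$ for the result of changing that state to $(j',v')$.*

1. *If $e$ satisfies $\mathrm{Open}_\rho^\chi G$, then $j\ge1$, and for some $t<T_{j-1}$ the label of $\mathsf b[j-1,v,t]$ satisfies $\chi$ and $e[j-1,t]$ satisfies $G$.*
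2. *If $e$ satisfies $\mathrm{New}_\rho G$, then $e[j,v']$ satisfies $G$ for every $v'<T_j$.*
3. *If $e$ satisfies $\langle\mathsf b_{\mathit{last}=0}/\mathsf u\rangle_\rho\bigvee_\varepsilon(\langle\mathsf a/1\rangle_\rho A_\varepsilon\wedge\langle\mathsf a'/1\rangle_\rho B_\varepsilon)$, then $j\ge1$, and there are $\varepsilon$ and $t$ with $t+1<T_{j-1}$ such that $e[j-1,t]$ satisfies $A_\varepsilon$ and $e[j-1,t+1]$ satisfies $B_\varepsilon$.*

*Proof.* Consider a world whose stages below $k$ are idle, and in which $\rho$ has exactly $h$ tokens $\mathsf r$ or $\mathsf u$. Suppose that it satisfies $\langle P/P'\rangle_\rho G$. Then it reduces to the tokens for $P$ plus a remainder, and the remainder plus any tokens for $P'$ satisfies $\mathrm{Full}_\rho\wedge G$.

We may assume that the reduction touches only $\rho$, because truth passes backwards along $\twoheadrightarrow$. Now $\mathrm{Full}_\rho$ requires at least $h$ tokens $\mathsf r$ or $\mathsf u$. Hence the reduction has at most one opening if $P'=\mathsf u$, and no opening if $P'$ is $\mathsf i$ or $1$.

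Starting from the state $(j,v)$, a token $\mathsf b$ can appear only through an opening, which requires $j\ge1$. Put $m=j-1$. After exactly one opening, the tokens other than $\mathsf r$ and $\mathsf u$ are contained, for some $t<T_m$, in one of
$$\mathsf a[m,t+1]+\mathsf b[m,v,t]+\mathsf i[m,t],\qquad \mathsf a'+\mathsf b[m,v,t]+\mathsf i[m,t+1]. \tag{6}$$

For Statement 1, only the first form contains $\mathsf a$. Exchanging $\mathsf a$ and $\mathsf b$ for $\mathsf u$ leaves a submultiset of $e[m,t]$.

For Statement 2, there is no opening. Supply the token $\mathsf i[j,v']$, and recall that $X$ is false at $e[j,v']$.

For Statement 3, the token $\mathsf b[m,v,t]$ that is handed in has $t+1<T_m$. In both forms of (6), the remainder plus $\mathsf u$ is reachable from $e'=e[m,t]+\mathsf a[m,t+1]$. So $e'$ satisfies one of the disjuncts. No further opening is allowed, so the only available step is from $\mathsf a[m,t+1]+\mathsf i[m,t]$ to $\mathsf a'+\mathsf i[m,t+1]$. Handing in $\mathsf a$ therefore leaves a submultiset of $e[m,t]$, and handing in $\mathsf a'$ leaves a submultiset of $e[m,t+1]$. ∎

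**Lemma 11.** *The valuation above satisfies $\Phi$.*

*Proof.* For each remaining axiom, suppose that its left side holds at a losing world of its right side. We derive a contradiction, using Lemma 10 throughout. Recall that a $k$-configuration satisfies $E_{\rho\sigma}$ only if $\rho$ and $\sigma$ have the same state.

(E1) Both registers have $h$ tokens $\mathsf u$, so both have state $(0,0)$.

(E2), (X1) We obtain another losing world at which the same goal holds.

(E3) Let $j$ be the level of $\tau$. For every $s<T_j$, we may give $\tau$ the state $(j,s)$. It follows that $\rho$ and $\sigma$ have level $j+1$ and that their values agree in digit $s$. Hence their states are equal.

(X2) The first disjunct says that $0$ has a digit $1$. The second says that some $T_m-1$ has a digit $0$.

(X3) Let $s$ be the value held by $\sigma$ after $\mathrm{New}_\sigma\mathrm{Open}_\sigma$. Take $t$ and $\varepsilon$ from Lemma 10(3). Both occurrences of $E_{\rho\sigma}$ force the digit position $s$. So $t_s+\kappa_s(t)\equiv\varepsilon\pmod 2$, while digit $s$ of $t+1$ differs from $\varepsilon$. This is impossible.

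(L1) Give register $0$ the value $0$. It has no digit $1$, and the resulting world is losing for $L_0$.

(L2) Let $\rho$ hold $t$. By (Z1), $H_\rho$ holds with an environment in $Z_{t+1}$. There are two cases.

- Suppose that $\mathrm{Max}_\rho\wedge K$ holds. Then every digit of $t$ is $1$, so $t+1=N_k$. This contradicts (Z2).
- Suppose that the second disjunct holds. Then $t$ has a digit $0$, so $t+1<T_h$, and we may give $\sigma$ the value $t+1$. Now $\mathrm{Err}_\rho$ is false by the argument for (X3), and the world is losing for $L_\sigma$.

It remains to treat the machine. The state $q_h$ has no losing world. Suppose that the left side of an instruction's axiom holds at a losing world of $q$. Then the instruction is enabled within the bound $N_n$; for a zero test, this is because $\mathrm{Count}_n[\mathsf d_i]$ requires $N_n$ tokens $\mathsf d_i$. Moreover, $q'$ holds at a world coding the successor configuration. That world is losing for $q'$, a contradiction. ∎

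Thus $(\Phi,G_0)$ has a countermodel. Together with Lemma 9 and Theorem 3, this shows that deducibility in $\mathbf{DFL_{ew}}$ is $\mathbf F_4$-hard. Lemma 2 transfers the hardness to $\mathbf{BI_w}$, and Corollary 7 supplies the upper bounds.

**Corollary 12.** *The following problems are $\mathbf F_4$-complete:*

- *deducibility in $\mathbf{DFL_{ew}}$;*
- *provability in $\mathbf{BI_w}$;*
- *deducibility in $\mathbf{BI_w}$.*

## 6 Concluding remarks

The table places the results among those for neighboring logics.

| Logic | Provability | Deducibility |
|---|---|---|
| $\mathbf{FL_{ew}}$ | PSpace-complete, cf. [8] | Tower-complete [19] |
| $\mathbf{DFL_{ew}}$ | not determined here | $\mathbf F_4$-complete (Corollary 12) |
| $\mathbf{BI_w}$ | $\mathbf F_4$-complete (Corollary 12) | $\mathbf F_4$-complete (Corollary 12) |
| $\mathbf{BI}$ | undecidable [5] | undecidable [5] |

**The size of countermodels.** The bound in Theorem 6 cannot be replaced by any fixed iterate of the tower function. Otherwise exhaustive search would solve an $\mathbf F_4$-hard problem in time bounded by a member of $\mathcal T$.

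**The role of distributivity.** In Section 5.2, distributivity is what proves (A$_j$). It lets the opponent's choices in different alternatives of one bunch be fixed simultaneously, so that a stored number can be consulted repeatedly. By the Tower upper bound of [19], no such construction is possible in $\mathbf{FL_{ew}}$.

**Further questions.** Without weakening, the counter systems behind deducibility in $\mathbf{BCI}$, which [19] lists as open, have now been shown decidable [2]. For the distributive logics considered here, we leave open the exact complexity of provability in $\mathbf{DFL_{ew}}$ and of deducibility in its involutive extension. The algebra built in Lemma 4 has no evident involution.
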